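# On Levitt's alternative for automorphism groups of generalized Baumslag-Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the fundamental group of a finite graph of infinite cyclic groups. Levitt proved that $\mathrm{Out}(G)$ is virtually nilpotent of class $\le2$ unless it has a non-abelian free subgroup. We give a short proof which uses only Bass-Serre theory and ping-pong. The main point is that the vertices of an $\mathrm{Aut}(G)$-invariant tree can be read off from centralizers of elliptic elements. The proof also decides which case occurs.

**Contents**

1. Introduction and statement of results
2. Basic facts
3. Invariant trees
4. Free subgroups of $\mathrm{Out}(G)$
5. Groups with $\mathrm{Out}(G)$ virtually nilpotent
6. Further results

## 1. Introduction and statement of results

The automorphisms of $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ depend strongly on the arithmetic of $m$ and $n$. The group $\mathrm{Out}(BS(2,3))$ is finite [5], whereas $\mathrm{Out}(BS(2,4))$ contains the free group $F_2$ [4, 6]. See [1] for analogues of higher rank.

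Levitt showed that a similar divide runs through the class of *generalized Baumslag-Solitar (GBS) groups*, the fundamental groups of finite graphs of infinite cyclic groups.

**Theorem 1.1** [11]. *Let $G$ be a GBS group. If $\mathrm{Out}(G)$ does not contain $F_2$, then it has a finite index subgroup which is nilpotent of class at most $2$.*

Our aim is a simpler proof. We obtain the theorem in a more precise form, which requires some notation.

The graph of groups $\Gamma$ is encoded by a non-zero integer *label* at each end of each edge, giving the inclusion of the edge group into the vertex group. An edge is either a *loop* or a *segment*. We may assume that $\Gamma$ is *reduced*, meaning that no segment has a label $\pm1$. A loop with a label $\pm1$ is *ascending*. We call $\Gamma$ *small* if it is a point, a single ascending loop, or a single $(2,2)$-segment. Small graphs are easily dealt with (Lemma 2.1).

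Let $\Sigma\subset\Gamma$ be the union of the ascending loops and of those $(2,2)$-segments which meet no ascending loop. Let $T$ be the Bass-Serre tree, and let $S$ be obtained from $T$ by collapsing all edges lying over $\Sigma$. For an edge $e$ of $T$, let $Y_e$ be the component containing $e$ of the union of the translates of $e$.

**Theorem 1.2.** *Suppose that $\Gamma$ is reduced and not small. The following are equivalent.*

1. *$\mathrm{Out}(G)$ does not contain $F_2$.*
2. *The two conditions below hold.*
   - **(I)** *If an edge $e$ of $T$ lies over $\Sigma$, then $G_e$ fixes no edge outside $Y_e$.*
   - **(R)** *If oriented edges $e,f$ of $S$ have the same origin and $G_e\subset G_f$, then either $f\in Ge$, or $f\in G\bar e$ and $G_e=G_f$.*
3. *$\mathrm{Out}(G)$ is virtually nilpotent of class at most $2$.*

The plan of collapsing $T$ to an invariant tree is Levitt's. In [11, Sections 6 and 7] he derives six conditions on labels by means of slides, expansions and collapses. He then recognizes the vertex groups of the collapsed tree one type at a time. His proof draws on a presentation of the group of twists [9], a rigidity theorem [10], and computations of automorphism groups by Collins [5] and Collins-Levin [6]. None of these results is assumed here. There are three main simplifications.

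- One description gives all the vertices of $S$. Take the elliptic elements whose centralizer does not contain $F_2$, and identify two of them whenever one is a power of the other. The classes are the vertices (Lemma 5.2), so $\mathrm{Aut}(G)$ visibly acts on them.
- A direct computation with the substitutions $t\mapsto zt$ (Lemma 4.4) replaces the Collins-Levin presentation and the sequences of moves near ascending loops.
- Nilpotence is checked one vertex at a time (Proposition 3.2), with no need to know the relations between twists.

The remaining ingredients are adapted from earlier work. Lemmas 4.2 and 4.3 are variants of constructions in [11]. Lemma 3.1 is an easy special case of the theorem of [10], which extends Forester's [7], and its proof follows [8, 10]. Proposition 3.2 is a weak form of a result of [9, Section 4], going back to Bass-Jiang [2]. Invariant trees for arbitrary GBS groups were constructed by Beeker [3], using deformation moves.

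Sections 2 and 3 contain preliminaries. We prove $(1)\Rightarrow(2)$ in Section 4 and $(2)\Rightarrow(3)$ in Section 5. The implication $(3)\Rightarrow(1)$ is obvious. In Section 6 we express (I) and (R) in terms of labels.

## 2. Basic facts

### Trees

See [13] for Bass-Serre theory. Groups act on trees without inversions. Edges are oriented, $\bar e$ is the opposite of $e$, and a *translate* of $e$ is an edge of $Ge\cup G\bar e$. We write $Z_A(\cdot)$ for centralizers in $A$, and $i_g$ for conjugation by $g$.

From now on $\Gamma$ is reduced. Then $T$ has no proper invariant subtree, and an edge has the same stabilizer as one of its endpoints only if it lies over an ascending loop. The *group* of a connected subgraph of $\Gamma$ is its fundamental group as a graph of groups. It is the stabilizer of a component of the preimage of the subgraph in $T$. We identify the edges of $S$ with the edges of $T$ not lying over $\Sigma$.

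We use three standard consequences of ping-pong.

- A free product of two non-trivial groups contains $F_2$, unless both have order $2$.
- Two hyperbolic isometries of a tree whose axes meet in a single point freely generate $F_2$.
- The matrices $\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\2&1\end{pmatrix}$ freely generate $F_2$ [12].

Note also that a group contains $F_2$ as soon as one of its quotients does.

### Small graphs

We change signs of generators freely. The group of a $(2,2)$-segment is the Klein bottle group $\langle a,b\mid a^2=b^2\rangle\simeq BS(1,-1)$.

An ascending loop has labels $(1,q)$, and is *strict* if $|q|\ge2$. Its group is
$$H=BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle=N\rtimes\langle t\rangle,\qquad N=\bigcup_{k\ge0}t^{-k}\langle a\rangle t^k\simeq\mathbf Z[1/q],$$
with $t$ acting on $N$ as multiplication by $q$. The group $\langle a\rangle$ has infinite index in $Z_H(a)$, which contains $N$ if $|q|\ge2$ and $t^2$ if $|q|=1$.

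**Lemma 2.1.** *Theorem 1.1 holds if $\Gamma$ is small. The Klein bottle group has finite outer automorphism group.*

*Proof.* The group $\mathrm{Out}(\mathbf Z)$ is finite, and $\mathrm{Out}(\mathbf Z^2)$ contains $F_2$. Let $H=BS(1,q)$ with $q\ne1$. Then $N$ is characteristic, as the preimage of the torsion of the abelianization. So $\mathrm{Aut}(H)$ maps to the abelian group $\mathrm{Aut}(N)\times\mathrm{Aut}(H/N)$, which is finite if $q=-1$.

The kernel consists of the maps $a\mapsto a$, $t\mapsto nt$ with $n\in N$. Such a map is inner when $n$ lies in the finite index subgroup $(1-q)N$. Hence $\mathrm{Out}(H)$ is finite if $q=-1$, and in general it has a finite normal subgroup with abelian quotient. The centralizer of this subgroup has finite index and class at most $2$. ∎

### Elliptic elements

An element of $G$ is *elliptic* if it fixes a vertex of $T$.

**Lemma 2.2** (Forester [7]). *If $\Gamma$ is not small, $\mathrm{Aut}(G)$ preserves the set of elliptic elements.*

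*Proof.* We show that $g$ is elliptic if and only if $\langle g\rangle$ is commensurable with all its conjugates. Elliptic elements have this property, because all vertex stabilizers are commensurable. If a hyperbolic element has it, its axis is $G$-invariant, so $T$ is a line. The absolute values of the labels at each vertex then add up to $2$. Being reduced, $\Gamma$ is a $(2,2)$-segment or a $(1,\pm1)$-loop, contrary to our assumption. ∎

### Centralizers of edge groups

For an edge $f$ of $S$, let $\Gamma_f\subset\Gamma$ consist of the image of $f$ and the ascending loops which meet it. Let $X_f\subset T$ be the component of its preimage containing $f$.

**Lemma 2.3.** *The stabilizer of $X_f$ contains a copy of $F_2$ which centralizes $G_f$.*

*Proof.* Write $f=vw$ in $T$. Its labels $p,q$ satisfy $|p|,|q|\ge2$. The group $\langle G_v,G_w\rangle=G_v*_{G_f}G_w$ centralizes $G_f$ and maps onto $\mathbf Z/p*\mathbf Z/q$. This suffices unless $|p|=|q|=2$.

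If $f$ lies over a $(2,\pm2)$-loop, the group $BS(2,\pm2)$ of the loop normalizes $G_f$, with quotient $\mathbf Z/2*\mathbf Z$. A subgroup of index at most $2$ centralizes $G_f$, and it contains $F_2$.

If $f$ lies over a $(2,2)$-segment, this segment is not in $\Sigma$, so it meets an ascending loop, say at the image of $v$. Let $H\supset G_v$ be the group of the loop. The first argument applies with $Z_H(G_v)$ in place of $G_v$. ∎

## 3. Invariant trees

In this section $G$ is any group and $S$ is any $G$-tree.

### Recovering the edges from the vertices

**Lemma 3.1.** *Let $S,S'$ be $G$-trees with the same $G$-set of vertices. If $S$ satisfies* (R), *then $S=S'$.*

*Proof.* For an edge $e=vw$ of $S$, let $e'$ be the path from $v$ to $w$ in $S'$. It suffices to find in each $e'$ an edge which lies in no $f'$ with $f$ adjacent to $e$. Indeed, the endpoints of a reduced path of length $n$ in $S$ are then at distance at least $n$ in $S'$. So every edge of $S'$ is an edge of $S$, and the two trees are equal.

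Say that distinct edges $e,f$ of $S$ with origin $v$ *fold* if $e'$ and $f'$ have the same first edge $vx$. In that case let $C=G_v\cap G_x$, and let $d$ be the first edge of the path from $v$ to $x$ in $S$. Then $G_e,G_f\subset C\subset G_d$. By (R), both $e$ and $f$ are translates of $d$. This leaves two types of folds.

*Type 1: $f=ge$.* Then $g$ fixes $e'\cap f'$ pointwise but does not fix $e$. In particular $G_e\ne C$.

*Type 2: $f=g\bar e$.* Then $g$ is hyperbolic in $S$, so $g^2$ fixes no vertex, and $g$ fixes no point of $S'$. As $g$ sends the midpoint of $e'$ to that of $f'$, the midpoint of $e'$ does not lie in $f'$. Moreover one of the two edges, say $e$, belongs to $G\bar d$. Applying (R) twice gives $G_e=G_d\supset G_f$, and then $G_e=G_f=C$. Thus neither $e$ nor $f$ takes part in a fold of type 1, and so no translate of $e$ does.

Now fix $e=vw$. If $e$ or $\bar e$ takes part in a fold of type 2, all their folds are of this type, and we choose an edge of $e'$ containing the midpoint.

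Otherwise we choose an edge $xy$ of $e'$ such that, in $S$, the vertex $x$ is on the same side of $e$ as $v$ and $y$ is on the same side as $w$. Any element fixing $v$ and $y$, or $w$ and $x$, fixes $e$. So no fold of type 1 covers $xy$. ∎

### Reduction to vertex groups

Let $v$ be a vertex of $S$ with stabilizer $H$. Let $e_1,\dots,e_k$ represent the $H$-orbits of edges with origin $v$. Define a subgroup of $H^k\rtimes\mathrm{Aut}(H)$ by
$$W_v=\{(h_1,\dots,h_k;\alpha)\ :\ h_1=1,\ \text{ and }\ h_j\,\alpha(g)\,h_j^{-1}=g\ \text{ for all }j\text{ and all }g\in G_{e_j}\}.$$

**Proposition 3.2.** *Suppose that $S$ is not a point, that $S/G$ is finite, and that edge stabilizers are infinite cyclic. Suppose that $\mathrm{Aut}(G)$ acts on $S$, with $i_g$ acting as $g$. Then a finite index subgroup of $\mathrm{Out}(G)$ is a quotient of a subgroup of $\prod_vW_v$, where $v$ runs over representatives of the orbits of vertices.*

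*Proof.* Let $E$ be the set of edges. Let $D\subset G^E\rtimes\mathrm{Aut}(G)$ consist of the pairs $(\gamma;\varphi)$ such that, for all $e\in E$ and $g\in G$,
$$\gamma(e)\varphi(e)=e,\qquad\gamma(\bar e)=\gamma(e),\qquad\gamma(ge)=g\,\gamma(e)\,\varphi(g)^{-1}.$$
These conditions say that the elements $x_e=(\gamma(e);\varphi)$ of $G\rtimes\mathrm{Aut}(G)$ satisfy $x_ee=e$, $x_{\bar e}=x_e$ and $x_{ge}=gx_eg^{-1}$. So $D$ is a subgroup. For $g\in G_e$, the third condition reads $\gamma(e)\varphi(g)\gamma(e)^{-1}=g$.

There are finitely many $G$-orbits of pairs $(e,c)$ with $c$ a generator of $G_e$. If $\varphi$ preserves each of them, we can choose $\gamma(e)$ for one edge $e$ over each non-oriented edge of $S/G$, so that $x_e$ fixes $e$ and centralizes $G_e$. The formulas above then extend $\gamma$ to $E$. Hence the image of $D$ in $\mathrm{Aut}(G)$ has finite index.

The pairs with $\gamma$ constant are the pairs $(g;i_g^{-1})$. They form a normal subgroup $D_0$, and $D/D_0$ maps onto a finite index subgroup of $\mathrm{Out}(G)$. Left multiplication by $(g;i_g^{-1})$ replaces each $\gamma(e)$ by $\gamma(e)g$.

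Fix $v$. Each coset of $D_0$ contains a unique pair with $\gamma(e_1)=1$, and these pairs form a subgroup. For such a pair $\varphi$ fixes $v$, so $\varphi(H)=H$ and $\gamma(e_j)\in H$. We get a homomorphism
$$D/D_0\to W_v,\qquad(\gamma;\varphi)\mapsto(\gamma(e_1),\dots,\gamma(e_k);\varphi|_H).$$
If a coset is in the kernel, then $\gamma$ is constant on the edges with origin $v$. It is therefore constant on the edges with origin $gv$, for any given $g$. If this holds for every representative $v$, then $\gamma$ is constant, since $S$ is connected. So $D/D_0$ embeds in $\prod_vW_v$. ∎

## 4. Free subgroups of $\mathrm{Out}(G)$

We return to the notation of the introduction.

**Theorem 4.1.** *If $\mathrm{Out}(G)$ does not contain $F_2$, then* (I) *and* (R) *hold.*

The proof rests on three constructions. The following remark lets us pass from $\mathrm{Aut}(G)$ to $\mathrm{Out}(G)$.

$(*)$ *Let $A$ be a vertex stabilizer of some $G$-tree, and suppose that $A$ fixes no edge. A copy of $F_2$ in $\mathrm{Aut}(G)$ which fixes $A$ pointwise embeds in $\mathrm{Out}(G)$.*

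Indeed, $Z_G(A)$ preserves the only vertex fixed by $A$, so it is the center of $A$. The inner automorphisms in our $F_2$ thus form an abelian normal subgroup, which must be trivial.

### Twists around one edge

Let $e=vw$ be an edge of $T$. Remove the interiors of all translates of $e$, and let $A_e$ be the stabilizer of the component containing $v$. Then $G$ is an amalgam $A_e*_{G_e}B$, or an HNN extension of $A_e$ with stable letter $t$. The component containing $w$ has stabilizer $B$, or $tA_et^{-1}$.

For $z\in Z_{A_e}(G_e)$, the *twist* $D_z$ around $e$ is the identity on $A_e$, and it conjugates $B$ by $z$, or sends $t$ to $zt$. In both cases it acts on $G_w$ as $i_z$. The map $z\mapsto D_z^{-1}$ is a homomorphism. It is injective in the HNN case. In the amalgam case its kernel lies in $G_e$, because $B\ne G_e$.

**Lemma 4.2.** *Let $e,f$ be edges of $T$ with $G_e\subset G_f$. Suppose that $f$ does not lie over $\Sigma$, that $e$ does not lie over $\Gamma_f$, and that no translate of $e$ lies between $e$ and $f$. Then $\mathrm{Out}(G)$ contains $F_2$.*

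*Proof.* Orient $e$ away from $f$. Then $A_e$ contains the stabilizer of $X_f$, so $Z_{A_e}(G_e)$ contains $F_2$ by Lemma 2.3. As $F_2$ has no non-trivial cyclic normal subgroup, twisting embeds it in $\mathrm{Aut}(G)$. Since $A_e$ is not cyclic, $(*)$ applies to it. ∎

### Twists around two edges

**Lemma 4.3.** *Suppose that a vertex of $\Gamma$ belongs to two $(1,\pm1)$-loops, or to two $(2,2)$-segments of $\Sigma$. Then $\mathrm{Out}(G)$ contains $F_2$.*

*Proof.* In both cases we find elements $x,y$ and automorphisms $\alpha,\beta$ with
$$\alpha:(x,y)\mapsto(x,\,xyx),\qquad\beta:(x,y)\mapsto(yxy,\,y).$$
After abelianization, these substitutions become the two matrices of Section 2.

For two loops, let $x,y$ be their stable letters, and let $\alpha,\beta$ fix the other standard generators of $G$. Killing these other generators and abelianizing gives a quotient $\mathbf Z^2$. On it $\alpha,\beta$ act by the two matrices, while inner automorphisms act trivially.

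For two segments, take lifts $e=vu$ and $f=vw$. Choose generators $a,b,c$ of $G_u,G_v,G_w$ with $a^2=b^2=c^2$. The elements $x=ab^{-1}$ and $y=cb^{-1}$ are hyperbolic. Their axes pass through $v$, and consist of translates of $e$ and of $f$ respectively. They therefore meet only in $v$, and $x,y$ freely generate $F_2$.

Let $\alpha$ be the twist by $x$ around $f$, and $\beta$ the twist by $y$ around $e$. Since $b$ conjugates $x$ to $x^{-1}$, we have $\alpha(y)=xcx^{-1}b^{-1}=xyx$. Likewise $\beta(x)=yxy$. The action on the abelianization of $\langle x,y\rangle$ shows that $\langle\alpha,\beta\rangle\simeq F_2$. This group fixes $G_v$ pointwise, and $G_v$ fixes no edge because the segments meet no ascending loop. We conclude by $(*)$. ∎

### Changing a stable letter

The next lemma holds for any group $A$. Its proof produces a free product as a quotient of a group of automorphisms. For $BS(r,rs)$, a quotient of this kind is extracted in [11] from the presentation of [6].

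**Lemma 4.4.** *Let $G=\langle A,t\mid tct^{-1}=c^q\rangle$, where $c\in A$ has infinite order and $|q|\ge2$. If $Z_A(c)\ne\langle c\rangle$, then $\mathrm{Out}(G)$ contains $F_2$.*

*Proof.* Choose an abelian group $P$ with $\langle c\rangle\subsetneq P\subset A$. For $g\in G$ write $g_k=t^{-k}gt^k$, and let $P_k=t^{-k}Pt^k$. We have $c_k=c_{k+1}^q$. By normal forms, the groups $P_k$ with $k\ge0$ generate the amalgam
$$K=P_0*_{\langle c_0\rangle}P_1*_{\langle c_1\rangle}P_2*\cdots,$$
in which $c$ is central. Let $L=t^{-1}Kt=\langle P_1,P_2,\dots\rangle$, and let $N$ be the abelian group $\bigcup_k\langle c_k\rangle$.

Choose a homomorphism $\lambda:P\to\mathbf Q$ with $\lambda(c)=1$. Define
$$\pi:K\to(P/\langle c\rangle)*(\mathbf Q/\mathbf Z)$$
as the quotient map on $P_0$, and by $\pi(p_k)=q^{-k}\lambda(p)\bmod\mathbf Z$ for $p\in P$ and $k\ge1$. Note that $\pi(L)$ is abelian.

For $z\in K$, let $\varphi_z$ be the endomorphism of $G$ which is the identity on $A$ and sends $t$ to $zt$. Since $(zt)^k=t^kz_k\cdots z_1$, it acts on $P_k$ as conjugation by $(z_k\cdots z_1)^{-1}\in L$. Hence $\varphi_z(K)\subset K$ and $\pi\circ\varphi_z=\pi$ on $K$. Now
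$$\varphi_z\circ\varphi_w=\varphi_{\varphi_z(w)z}.$$
So the maps $\varphi_z$ form a monoid, on which $\varphi_z\mapsto\pi(z)^{-1}$ is a homomorphism.

If $z\in P$, then $\varphi_z$ fixes $P$ pointwise. If $z\in N$, then all $z_j$ lie in $N$, so $\varphi_z$ fixes $N$ pointwise. In both cases $\varphi_z$ is an automorphism, with inverse $\varphi_{z^{-1}}$. These automorphisms generate a group mapping onto
$$(P/\langle c\rangle)*(\mathbf Z[1/q]/\mathbf Z).$$
This group contains $F_2$. Since $A\ne\langle c\rangle$, we may apply $(*)$ in the tree of the HNN extension. ∎

We now assume that $\mathrm{Out}(G)$ does not contain $F_2$, and prove Theorem 4.1.

### Condition (R)

Let $e,f$ be edges of $S$ with the same origin and $G_e\subset G_f$. In $T$, the edges between them lie over $\Sigma$. By Lemma 4.2, $f$ is a translate of $e$.

Suppose that $\bar e=tf$ and $G_e\ne G_f$. Let $c$ generate $G_f$. Then $G=\langle A_e,t\mid tct^{-1}=c^q\rangle$ with $|q|\ge2$. The stabilizer of the origin of $f$ in $T$ is a cyclic subgroup of $A_e$ which properly contains $\langle c\rangle$. This contradicts Lemma 4.4.

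### Condition (I)

Let $e$ lie over an edge $\varepsilon$ of $\Sigma$. If (I) fails for $e$, then $G_e$ fixes an edge $f$ which is not in $Y_e$ but has its origin in $Y_e$. This edge does not lie over $\varepsilon$.

*Suppose that $\varepsilon$ is a $(2,2)$-segment.* All edges of the line $Y_e$ have the same stabilizer, so we may assume that $e$ and $f$ are adjacent. If $f$ lies over $\Sigma$, we contradict Lemma 4.3. If not, we contradict Lemma 4.2.

*Suppose that $\varepsilon$ is a strict ascending loop.* The stabilizer of $Y_e$ is $H=\langle a,t\mid tat^{-1}=a^q\rangle=N\rtimes\langle t\rangle$, with $\langle a\rangle=G_e$. Let $c$ generate $G_f$. Then $\langle a\rangle\subset\langle c\rangle\subset N$, so we also have $H=\langle c,t\mid tct^{-1}=c^q\rangle$.

Collapse $\varepsilon$ to a vertex with group $H$. The incident edge groups lie in $\langle a\rangle$, hence in $\langle c\rangle$. Conjugate in $H$ the embedding corresponding to $f$, so that its image becomes $\langle c\rangle$. This does not change the fundamental group. We obtain
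$$G=A*_{\langle c\rangle}H=\langle A,t\mid tct^{-1}=c^q\rangle,$$
where $A$ is the group of the same graph with $H$ replaced by $\langle c\rangle$.

If the image of $f$ is a segment, its other label is not $\pm1$, so $c$ has a proper root in $A$. If it is a loop, it has become an ascending loop at the vertex with group $\langle c\rangle$. In both cases $Z_A(c)\ne\langle c\rangle$, contradicting Lemma 4.4.

*Suppose that $\varepsilon$ is a $(1,\pm1)$-loop.* Every vertex of $Y_e$ has stabilizer $G_e$. So $G_f=G_e$, and $f$ lies over another ascending loop. As $G_f$ fixes $e$, the previous case shows that this loop is not strict. This contradicts Lemma 4.3. ∎

## 5. Groups with $\mathrm{Out}(G)$ virtually nilpotent

**Theorem 5.1.** *If $\Gamma$ is not small and* (I), (R) *hold, then $\mathrm{Out}(G)$ is virtually nilpotent of class at most $2$.*

**Lemma 5.2.** *The group $\mathrm{Aut}(G)$ acts on $S$, with $i_g$ acting as $g$.*

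*Proof.* Call an elliptic element *thin* if its centralizer does not contain $F_2$. Let $V$ be the quotient of the set of thin elements by the equivalence relation generated by "being a power of". By Lemma 2.2, $\mathrm{Aut}(G)$ acts on $V$.

An elliptic element which fixes an edge of $S$ is not thin, by Lemma 2.3. To prove the converse, we note that the edges of $\Sigma$ are disjoint. Indeed, two of them which meet are both ascending loops or both $(2,2)$-segments. They then have lifts with the same stabilizer, which (I) forbids. So the vertex stabilizers of $S$ are groups of small graphs, and are solvable. An elliptic element which fixes no edge of $S$ fixes a unique vertex. Its centralizer fixes that vertex too, so the element is thin.

Sending a thin element to its fixed vertex thus defines a $G$-equivariant map from $V$ to the vertex set of $S$. We claim that it is a bijection.

Let $u$ be a vertex of $S$, with preimage $Y\subset T$. Generators of the stabilizers of edges of $Y$ are thin by (I). A generator of the stabilizer of a vertex of $Y$ is also thin: either it fixes no edge of $T$, or it generates the stabilizer of an edge over an ascending loop. All these generators are equivalent, because $Y$ is connected. Any thin element fixing $u$ fixes a vertex of $T$, necessarily in $Y$, so it is a power of one of them. This proves the claim.

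So $\mathrm{Aut}(G)$ acts on the vertices of $S$, with $i_g$ acting as $g$. For $\varphi\in\mathrm{Aut}(G)$ we have $\varphi(gu)=\varphi(g)\varphi(u)$. The images under $\varphi$ of the pairs of adjacent vertices therefore define a $G$-tree with the same $G$-set of vertices as $S$. By Lemma 3.1 this tree is $S$. ∎

**Lemma 5.3.** *For every vertex $v$ of $S$, the group $W_v$ is virtually nilpotent of class at most $2$. It is virtually abelian unless $v$ comes from a $(1,1)$-loop.*

*Proof.* Let $H$ be the stabilizer of $v$. First suppose that $H$ is $\mathbf Z$ or the Klein bottle group. Then $H^k\rtimes\mathrm{Inn}(H)$ has finite index in $H^k\rtimes\mathrm{Aut}(H)$, by Lemma 2.1. It is a quotient of $H^k\rtimes H\simeq H^{k+1}$, which is virtually abelian.

Otherwise $H=BS(1,q)=N\rtimes\langle t\rangle$ with $q\neq-1$, and the incident edge groups lie in $N$. Let $(h_1,\dots,h_k;\alpha)\in W_v$. Then $\alpha$ is the identity on $G_{e_1}$. It preserves $N$, which is the set of roots in $H$ of elements of $G_{e_1}$. Since $N$ embeds in $\mathbf Q$, the map $\alpha$ is the identity on $N$. Hence $h_j$ centralizes $G_{e_j}$.

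If $|q|\ge2$, this forces $h_j\in N$ and $\alpha(t)\in Nt$. So $W_v$ embeds in the abelian group $N^k\times N$.

If $q=1$, then $H=\mathbf Z^2$ and $\alpha(t)=a^nt^{\pm1}$. A subgroup of index at most $2$ of $W_v$ lies in $H^k\rtimes\mathbf Z$, where the generator of $\mathbf Z$ fixes $a$ and sends $t$ to $at$. In this group $\langle a\rangle^k$ is central, with abelian quotient. ∎

Theorem 5.1 follows from these two lemmas and Proposition 3.2. Together with Theorem 4.1 it proves Theorem 1.2, and Lemma 2.1 then gives Theorem 1.1.

## 6. Further results

### Deciding the alternative

Conditions (I) and (R) can be read from the labels. We use two facts. In $BS(1,q)$, the conjugates of $\langle a^r\rangle$ are the subgroups $rq^n\mathbf Z$ of $\mathbf Z[1/q]$, for $n\in\mathbf Z$. In $\langle a,b\mid a^2=b^2\rangle$, the element $a^r$ is conjugate into $\langle a^s\rangle$ exactly when $s\mid r$, and into $\langle b^s\rangle$ exactly when $s\mid r$ and $r$ is even.

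Condition (I) thus says that no other label at the basepoint of a $(1,q)$-loop divides a power of $q$, and that no other label at an endpoint of a $(2,2)$-segment of $\Sigma$ divides $2$.

Assume (I). Consider distinct oriented edges of $S/G$ with the same origin $u$, and with labels $r,s$ in $\Gamma$. They have lifts $e,f$ with the same origin and $G_e\subset G_f$ exactly in the following cases:

- $u$ is an uncollapsed vertex, and $s\mid r$;
- $u$ comes from a $(1,q)$-loop, and $s\mid rq^n$ for some $n\ge0$;
- $u$ comes from a $(2,2)$-segment, $s\mid r$, and either $r$ is even or the edges have the same origin in $\Gamma$.

Condition (R) says that, whenever this happens, the two edges are opposite, $|r|=|s|$, and $u$ does not come from a strict ascending loop. As in [11], there is therefore an algorithm deciding whether $\mathrm{Out}(G)$ contains $F_2$.

### Virtually abelian groups and finite generation

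The proof also recovers the following refinement from [11].

**Corollary 6.1.** *Suppose that $\Gamma$ is reduced and not small, and that $\mathrm{Out}(G)$ does not contain $F_2$. If $\Gamma$ has no $(1,1)$-loop, then $\mathrm{Out}(G)$ is virtually abelian. If $\Gamma$ has no strict ascending loop, then $\mathrm{Out}(G)$ is finitely generated. Both conclusions hold if no label is $\pm1$.*

*Proof.* By Lemma 5.3 and its proof, the groups $W_v$ are virtually abelian in the first case and virtually polycyclic in the second. Apply Proposition 3.2. ∎
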